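\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}

\title{\bf A short proof of the small-ball inequality\\ for random walks on groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Hutchcroft (2024) used the isoperimetric and spectral profiles of a group, or of a unimodular transitive graph, to bound the probability that a random walk is found near its starting point. We give a self-contained proof of his inequality in about a page, with the upper bound improved to its square. The original proof rests on an $L^2$ decay estimate of Hermon. We replace this by the observation that the part of the heat flow lying above a fixed level contracts at every step. The auxiliary metrics of the original proof are replaced by a single flow along geodesics. The exponent we obtain is optimal.

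\section{The small-ball inequality and its consequences}
\label{sec:intro}

This note gives a short proof of the main theorem of Hutchcroft \cite{Hut}, in the following sharpened form.

\begin{theorem}
\label{thm:main}
Let $\Gamma$ be a closed, transitive, unimodular group of automorphisms of a connected, locally finite graph $G=(V,E)$, and let $X$ be a random walk on $V$ whose transition matrix $Q$ is symmetric and $\Gamma$-invariant. If $k,r\geq1$ are integers and $\ell\geq0$ is a real number with
\begin{equation}
\label{eq:condition}
\ell\log 2\leq k\,\Lambda_Q\bigl(2^{\ell+1}\Phi^{-1}(c/r)\bigr),
\end{equation}
then
\[
\P\bigl(d(X_0,X_k)\leq r\bigr)\leq 4\cdot 2^{-\ell}.
\]
\end{theorem}

Here $d$ is the graph distance, $\Phi$ is the isoperimetric profile of $G$, and $\Lambda_Q$ is the spectral profile of $Q$. Writing $E^\to$ for the oriented edges and $E^\to_x$ for those with tail $x$, and fixing a vertex $o$, the constant $c$ is
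\[
c=\frac{1}{2\deg(o)}\min_{e\in E^\to}|\Gamma e\cap E^\to_o|.
\]
A probability is at most its own square root. Optimizing over $\ell$ in Theorem~\ref{thm:main} therefore gives
\begin{equation}
\label{eq:original}
\P\bigl(d(X_0,X_k)\leq r\bigr)\leq
2\exp\left[-\frac{\log2}{2}\max\left\{\ell\geq0:\frac{\ell\log2}{\Lambda_Q(2^{\ell+1}\Phi^{-1}(c/r))}\leq k\right\}\right].
\end{equation}
This is \cite[Theorem 1.8]{Hut}, with the same constants. Taking $\Gamma=\Aut(G)$ and $X$ the simple random walk gives \cite[Theorem 1.1]{Hut}.

The rest of this section fixes notation, credits earlier work, and records what is gained from the better exponent. The proof is in Section~\ref{sec:proof} and needs only the definitions and the identity \eqref{eq:MTP}.

\subsection{Definitions and background}

\noindent\textbf{The two profiles.}
For $W\subseteq V$, let $\partial W$ be the set of oriented edges leading from $W$ to $V\setminus W$. Inner products and norms of functions are those of $\ell^2(V)$. For real $t\geq1$, put
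\begin{align*}
\Phi(t)&=\min\left\{\frac{|\partial W|}{\deg(o)|W|}:1\leq|W|\leq t\right\},\\
\Lambda_Q(t)&=\inf\bigl\{1-\langle f,Qf\rangle:\|f\|=1,\ |\operatorname{supp}f|\leq t\bigr\}.
\end{align*}
Both functions are non-increasing and take values in $[0,1]$. The inverse $\Phi^{-1}(\eps)=\inf\{t:\Phi(t)\leq\eps\}$ is the least size of a non-empty finite set $W$ with $|\partial W|\leq\eps\deg(o)|W|$. When there is no such set we put $\Phi^{-1}(\eps)=\infty$ and $\Lambda_Q(\infty)=0$, so that \eqref{eq:condition} forces $\ell=0$ and the theorem is trivial.\footnote{The inequality in \cite{Hut} must be read in this way too. Its proof also starts from such a set, and with $\Lambda_Q(\infty)=\lim_{t\to\infty}\Lambda_Q(t)$ the bound \eqref{eq:original} would fail on the $3$-regular tree for large $r=k$.}

\medskip
\noindent\textbf{Unimodularity.}
A function $F$ on $V\times V$ is \textbf{$\Gamma$-invariant} if $F(\gamma x,\gamma y)=F(x,y)$ for all $\gamma\in\Gamma$ and $x,y\in V$. We use unimodularity only through the \textbf{mass-transport principle} \cite{BLPS}, \cite[Section 8.2]{LP}, which is often taken as its definition: every $\Gamma$-invariant $F:V\times V\to[0,\infty]$ satisfies
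\begin{equation}
\label{eq:MTP}
\sum_{x\in V}F(x,o)=\sum_{x\in V}F(o,x).
\end{equation}
(If unimodularity is defined, as in \cite{Hut}, by asking that all the sets $\{\gamma:\gamma x=y\}$ have Haar measure one, then \eqref{eq:MTP} is the integral over $\gamma$ of the identity $F(\gamma^{-1}o,o)=F(o,\gamma o)$.)

\medskip
\noindent\textbf{The original proof.}
We keep the central idea of \cite{Hut}, which is to compare the small-ball probability with the probability that a walk started uniformly in a set $W$ of small boundary lies in $W$ at time $k$. In \cite{Hut} the comparison is made by building a metric from the Haar measure of the translates of $W$ that separate two points, estimating its Lipschitz constant, and applying Markov's inequality to it. The second probability is then bounded by quoting an estimate of Hermon \cite[Proposition 1.6]{Her}.

We make the comparison by routing mass along geodesics. This adapts the argument by which Lyons, Morris, and Schramm \cite{LMS} proved the isoperimetric inequality of Coulhon and Saloff-Coste \cite{CSC} on unimodular transitive graphs. Our main simplification is Proposition~\ref{prop:escape}, which takes the place of Hermon's estimate.

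\medskip
\noindent\textbf{Truncation and the spectral profile.}
The usual way to obtain decay from the spectral profile goes back to Grigor'yan \cite{Gri} and was developed for Markov chains by Goel, Montenegro, and Tetali \cite{GMT}. One truncates a function at a level depending on its norms, deduces a Nash-type inequality, and integrates the resulting differential inequality. In discrete time this involves the profile of $Q^2$, and a further argument or a laziness assumption is needed to return to $Q$. Raghavendra and Schramm \cite[Theorem 3.1]{RS}, following Arora, Barak, and Steurer \cite{ABS}, used truncation to prove a close relative of Proposition~\ref{prop:escape} for lazy walks, phrased in terms of isoperimetry.

We instead fix the level once and for all and follow the norm of the truncated function itself. This requires no Nash inequality, differential inequality, or laziness. The two ingredients are known. The fact that truncating a solution of the heat equation gives a subsolution is classical (see \cite{CG} for its use on graphs), and Chan, Kwok, and Lau \cite{CKL} also dispense with laziness by passing to the union of two sets.

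\subsection{Consequences of Theorem~\ref{thm:main}}

\noindent\textbf{Occupation measures.}
Lyons, Peres, Sun, and Zheng \cite{LPSZ} conjectured that a transient symmetric random walk on a finitely generated group spends expected time $O(r^2)$ in a ball of radius $r$. Hutchcroft deduced this from \eqref{eq:original} for groups with slowly varying profiles. His applications of \eqref{eq:original} can now be based on the proof below, and the better exponent has the following further consequence.

\begin{corollary}
\label{cor:occupation}
In the setting of Theorem~\ref{thm:main}, let $X$ be the simple random walk. Suppose that $\Phi(t)\to0$ as $t\to\infty$ and that there are $b,D>0$ with $\Phi(tm)\geq b\,t^{-1/D}\Phi(m)$ for all $t,m\geq1$. Then for each $0<s<D/2$ there is a constant $C_s$ such that
\[
\P\bigl(d(X_0,X_k)\leq r\bigr)\leq C_s(r^2/k)^s\qquad\text{for all }k,r\geq1.
\]
In particular, if $D>2$ then $\sum_{k\geq0}\P(d(X_0,X_k)\leq r)=O(r^2)$.
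\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:occupation} given Theorem~\ref{thm:main}]
The number $n=\Phi^{-1}(c/r)$ is finite, and $n\geq2$ because $\Phi(1)\geq2c$. Hence $\Phi(n/2)>c/r$. Cheeger's inequality $\Lambda_Q\geq\Phi^2/2$ (see e.g.\ \cite[Lemma 2.4]{GMT}) and the hypothesis with $m=n/2$ give
\[
\Lambda_Q(2^{\ell+1}n)\geq a\,2^{-2\ell/D}r^{-2}\qquad\text{for all }\ell\geq0,
\]
where $a=b^2c^22^{-1-4/D}$. Since $2s/D<1$, the choice $2^\ell=(k/r^2)^s$ satisfies \eqref{eq:condition} once $k/r^2$ exceeds a constant. Smaller values of $k/r^2$ are absorbed into $C_s$. For the last claim, take $1<s<D/2$ and sum over $k>r^2$, bounding the other terms by one.
\end{proof}

\noindent\textbf{Optimality of the exponent.}
The same calculation based on \eqref{eq:original} reaches only $s<D/4$. The lattice $\Z^D$ satisfies the hypotheses of the corollary and has $\P(d(X_0,X_k)\leq1)\asymp k^{-D/2}$. Thus the bound $4\cdot2^{-\ell}$ in Theorem~\ref{thm:main} cannot be replaced by $C2^{-(1+\eps)\ell}$ for any $\eps>0$ and $C<\infty$.

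\section{Proof of the main theorem}
\label{sec:proof}

We bound $\langle\one_W,Q^k\one_W\rangle$ from above for every finite set $W$, and then from below when $W$ has small boundary. The upper bound does not involve the graph or the group.

\begin{prop}
\label{prop:escape}
If $Q$ is a symmetric stochastic matrix on a countable set $V$ and $W\subseteq V$ is finite and non-empty, then for all $k\geq1$ and $0<\delta\leq1$,
\[
\frac{\langle\one_W,Q^k\one_W\rangle}{|W|}\leq\delta+\bigl(1-\Lambda_Q(2|W|/\delta)\bigr)^k.
\]
\end{prop}

\begin{proof}
Put $\rho=1-\Lambda_Q(2|W|/\delta)$, and for $j\geq0$ put
\[
f_j=\max\{Q^j\one_W-\delta,\,0\}.
\]
The function $Q^j\one_W$ is non-negative and, as $Q$ is symmetric, has sum $|W|$. So $f_j$ is supported on at most $|W|/\delta$ points. Applying $Q$ to the inequality $Q^j\one_W-\delta\leq f_j$ gives $Q^{j+1}\one_W-\delta\leq Qf_j$. Since $Qf_j\geq0$, it follows that
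\[
0\leq f_{j+1}\leq Qf_j.
\]

Let $\Omega$ be the union of the supports of $f_j$ and $f_{j+1}$, so that $|\Omega|\leq2|W|/\delta$. Every $g$ supported on $\Omega$ satisfies
\[
|\langle g,Qg\rangle|\leq\langle|g|,Q|g|\rangle\leq\rho\|g\|^2,
\]
by the definition of $\Lambda_Q$. The symmetric matrix $Q_\Omega=(Q(x,y))_{x,y\in\Omega}$ therefore has operator norm at most $\rho$, and hence
\[
\|f_{j+1}\|\leq\|Q_\Omega f_j\|\leq\rho\|f_j\|.
\]
As $0\leq f_0\leq\one_W$, we obtain $\|f_k\|\leq\rho^k|W|^{1/2}$. By Cauchy--Schwarz,
\[
\langle\one_W,Q^k\one_W\rangle\leq\langle\one_W,\delta+f_k\rangle\leq\delta|W|+\rho^k|W|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $p=\P(d(X_0,X_k)\leq r)$, which by transitivity does not depend on $X_0$. We may assume that $n=\Phi^{-1}(c/r)$ is finite. Choose a set $W$ with
\[
|W|=n\qquad\text{and}\qquad|\partial W|\leq\frac cr\deg(o)\,n.
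\]
For each ordered pair of vertices with $d(x,y)\leq r$, send mass $Q^k(x,y)$ from $x$ to $y$, divided equally among the finitely many geodesics from $x$ to $y$. Each vertex sends total mass $p$. Let $\theta_x(e)$ be the amount of mass sent by $x$ that crosses the oriented edge $e$, and let $\theta(e)=\sum_x\theta_x(e)$.

\medskip
\noindent\textbf{Each edge carries little mass.}
The function $F(x,z)=\sum_{e\in E^\to_z}\theta_x(e)$ is $\Gamma$-invariant, and each of our geodesics has at most $r$ edges. So \eqref{eq:MTP} gives
\[
\sum_{e\in E^\to_o}\theta(e)=\sum_xF(x,o)=\sum_zF(o,z)=\sum_{e\in E^\to}\theta_o(e)\leq rp.
\]
The function $\theta$ is constant on $\Gamma$-orbits, and each orbit has at least $2c\deg(o)$ members in $E^\to_o$. Therefore
\[
\theta(e)\leq\frac{rp}{2c\deg(o)}\qquad\text{for every }e\in E^\to.
\]

\medskip
\noindent\textbf{Half of the mass sent from $W$ ends in $W$.}
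The vertices of $W$ send total mass $pn$. Any of it that ends outside $W$ crosses an edge of $\partial W$, so this part is at most $|\partial W|\,rp/(2c\deg(o))\leq pn/2$. Consequently
\begin{equation}
\label{eq:lower}
\frac{pn}{2}\leq\sum_{\substack{x,y\in W\\ d(x,y)\leq r}}Q^k(x,y)\leq\langle\one_W,Q^k\one_W\rangle.
\end{equation}

\medskip
\noindent\textbf{Conclusion.}
Combining \eqref{eq:lower} with Proposition~\ref{prop:escape} for $\delta=2^{-\ell}$, and using $1-u\leq e^{-u}$ and \eqref{eq:condition}, we get
\[
\frac p2\leq2^{-\ell}+\exp\bigl[-k\Lambda_Q(2^{\ell+1}n)\bigr]\leq2\cdot2^{-\ell}.\qedhere
\]
\end{proof}

\end{document}
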